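\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The core and nef normal bundles]{The core along a submanifold with nef normal bundle}
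\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex projective manifold is special, in Campana's sense, as soon as it contains a positive-dimensional special submanifold with ample normal bundle. More generally, if $A\subset X$ has nef normal bundle $N$, the dimension of the core of $X$ exceeds that of the core of $A$ by at most the rank of the flat part of $N$ along the fibres of the core of $A$. This bound is sharp. The submanifold is not assumed to move. The proof specialises a Bogomolov sheaf of $X$ to the total space of $N$, and extracts from it a fibration of general type on $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds in this text are complex, projective and connected. Such a manifold $X$ has a \emph{core} $\gamma_X:X\dashrightarrow C(X)$, constructed by Campana \cite{Ca04}. This fibration has special general fibres, and its orbifold base is of general type or a point. We put
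\[
c(X):=\dim C(X).
\]
Thus $c(X)=0$ means that $X$ is special, and $c(X)=\dim X$ that $X$ is of general type.

It is a classical principle that a submanifold $A\subset X$ with positive normal bundle restricts the birational type of $X$. The model case is that of a rational curve with ample normal bundle, which forces $X$ to be rationally connected. The principle has been worked out for the Kodaira dimension by Peternell, Schneider and Sommese \cite{PSS}, and for the rational quotient by Peternell \cite{Pe}. We solve here the corresponding problem for the core. Its simplest instance is:

\medskip
\noindent\emph{If $A$ is special and has ample normal bundle, is $X$ special?}
\medskip

The question is a natural sequel to these two papers, although we know of no place where it is stated as a conjecture. It cannot be answered by deforming $A$. The core does contract the special subvarieties through a very general point of $X$. But it may happen that no multiple of $A$ moves, even when the normal bundle is ample \cite{FL}. A priori, $A$ could then lie in the indeterminacy locus of $\gamma_X$, or over one of the special subvarieties of $C(X)$.

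\medskip

We need two notions to state the result. A vector bundle is \emph{almost nef} \cite{DPS01} if it is nef on every curve not contained in some fixed countable union of proper subvarieties. This holds for nef bundles, and for bundles having a generically spanned symmetric power. The \emph{flat rank} $r_0(E)$ of an almost nef bundle $E$ is the largest rank of a torsion-free quotient of $E$ with numerically trivial determinant. On a point, $r_0(E)=\rk E$.

\begin{theorem}\label{main}
Let $A\subset X$ be a submanifold with almost nef normal bundle $N$, and let $G$ be a very general fibre of the core of $A$. Then:
\begin{enumerate}
\item[{\rm 1.}] $c(X)\leq c(A)+r_0(N|_G)$.
\item[{\rm 2.}] For any projective model of $C(X)$, if $\gamma_X$ is defined at one point of $G$, then it is defined along $G$ and maps $G$ to a point.
\end{enumerate}
\end{theorem}

The core is almost holomorphic, so $G$ is a submanifold of $A$. The inequality is sharp (Example \ref{sharp}). When $A$ is special we have $G=A$, and we obtain a positive answer to the question above, under a weaker hypothesis.

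\begin{corollary}\label{cspecial}
Let $A\subset X$ be a special submanifold. Assume that its normal bundle is nef, and ample on at least one curve. Then $X$ is special.
\end{corollary}

\begin{corollary}\label{cample}
Let $A\subset X$ be a positive-dimensional submanifold with ample normal bundle. Then either $A$ is of general type, or $c(X)\leq c(A)$.
\end{corollary}

\begin{corollary}\label{cadd}
If $A\subset X$ has almost nef normal bundle, then
\[
c(X)\leq c(A)+\codim_XA .
\]
\end{corollary}

Let us compare with earlier results. Corollary \ref{cadd} is the counterpart for the core of the inequality $\kappa(X)\leq\kappa(A)+\codim_XA$. The latter is proved in \cite{PSS} when a symmetric power of $N$ is generically spanned, and for nef $N$ when $A$ has a good minimal model. If $N$ is ample and $A$ is not of general type, then $\kappa(X)=-\infty$ by \cite{PSS}, and $X$ is uniruled by \cite{Pe}, where the rational quotient of $X$ is also studied. For ample $N$, these are the closest predecessors of Corollaries \ref{cspecial} and \ref{cample}. The behaviour of pseudo-effective divisors along subvarieties with positive normal bundle is studied in \cite{DPS01}, \cite{Pe} and \cite{Ot}.

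Our proof uses neither abundance nor orbifold Iitaka subadditivity, proofs of which were recently announced in \cite{O1} and \cite{O2}.

\medskip

Here is an outline of the argument. The core of $X$ is encoded in a line bundle $L\subset\Omega^p_X$ with $\kappa(L)=p=c(X)$. Taking initial terms along $A$ gives a dominant rational map from the total space of $N$ to $\bP^p$. The images $W_a$ of the fibres $N_a$ form a family of subvarieties of $\bP^p$, and $a\mapsto W_a$ defines a fibration $\varphi:A\dashrightarrow B$.

The positivity of $N$ is then used twice. It shows that $L|_A$ dominates a polarisation of $B$. It also shows that $L|_A$ is dominated by a sheaf of tensors coming from $B$. By a theorem of Campana and P\u aun, $\varphi$ is therefore of general type, so that $\codim W_a\leq\dim B\leq c(A)$. Finally, a slope argument on $G$ gives $\dim W_a\leq r_0(N|_G)$.

\section{The core and almost nef bundles}

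\subsection{Fibrations of general type}

We recall what we need from \cite{Ca04}. A \emph{fibration} is a dominant rational map with irreducible general fibres. Every fibration $\varphi:A\dashrightarrow B$ has a \emph{neat model}, after replacing $B$ by a smooth birational model, which can be chosen to dominate any given one. This consists of a birational morphism $u:A'\to A$ from a manifold, and a morphism $f:A'\to B$ representing $\varphi$, such that every $f$-exceptional divisor is $u$-exceptional. We may and do also require that $f$ be smooth outside a simple normal crossing divisor of $B$.

For a prime divisor $E\subset B$, let $t_E$ be the least multiplicity in $f^*E$ of a component dominating $E$. The \emph{orbifold base} of $f$ is the pair $(B,\Delta)$ with
\[
\Delta=\sum_E\Big(1-\frac1{t_E}\Big)E .
\]
The fibration is \emph{of general type} if $\dim B>0$ and $K_B+\Delta$ is big. This does not depend on the neat model. A manifold is \emph{special} if it has no fibration of general type.

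\begin{theorem}[{\cite[\S\S1--3 and \S5]{Ca04}}]\label{core}
Let $X$ be a manifold.
\begin{enumerate}
\item[{\rm 1.}] The core $\gamma_X$ is almost holomorphic, and every fibration of general type on $X$ factors through it.
\item[{\rm 2.}] Assume $p:=c(X)>0$, and let $L\subset\Omega^p_X$ be the saturated line bundle generically spanned by the pull-backs of $p$-forms on $C(X)$. Then $\kappa(X,L)=p$, and the Iitaka fibration of $L$ is $\gamma_X$.
\end{enumerate}
\end{theorem}

By 2, any finite set of rational functions on $C(X)$ can be written in the form $s_i/s_0$, with $s_i\in H^0(X,L^m)$ for some $m>0$.

\subsection{Orbifold tensors}

Let $\pi:B'\to B$ be a Kawamata cover adapted to $(B,\Delta)$. The orbifold cotangent bundle $\pi^*\Omega^1(B,\Delta)$ is a vector bundle on $B'$. Over a general point of a prime divisor $E=\{z_1=0\}$, it has the frame
\begin{equation}\label{frame}
z_1^{1/t_E-1}dz_1,\ dz_2,\ \dots,\ dz_b,\qquad b=\dim B .
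\end{equation}

\begin{theorem}[{\cite[Theorem 7.11]{CP}; see also \cite[\S9]{Ca16}}]\label{CP}
If there is a nonzero map $\pi^*M\to(\pi^*\Omega^1(B,\Delta))^{\otimes m}$ for some $m>0$ and some big line bundle $M$ on $B$, then $K_B+\Delta$ is big.
\end{theorem}

\subsection{Almost nef bundles}

Direct sums, tensor products, symmetric powers and exterior powers of almost nef bundles are almost nef, because the same is true of nef bundles on curves. The restriction of an almost nef bundle to a submanifold through a very general point is almost nef.

\begin{lemma}\label{psef}
Let $\cV$ be almost nef, and let $\cV\to M$ be a nonzero map to a line bundle. Then $M$ is pseudo-effective.
\end{lemma}

\begin{proof}
On a very general member $\Gamma$ of a covering family of curves, $\cV$ is nef and the map is nonzero. Thus $M\cdot\Gamma\geq0$. By \cite{BDPP}, this property characterises pseudo-effective line bundles.
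\end{proof}

\begin{lemma}\label{flat}
Let $E$ be an almost nef bundle on a manifold $G$. There is a subsheaf $\cU\subset E^*$ of rank at most $r_0(E)$ with the following property. For every $k\geq0$ and every line bundle $P\equiv0$, each section of $\Sym^kE^*\otimes P$ lies generically in $\Sym^k\cU\otimes P$.
\end{lemma}

\begin{proof}
We may assume $\dim G>0$. Take slopes with respect to an ample class. By Lemma \ref{psef}, every torsion-free quotient of $E$ has pseudo-effective determinant. Hence $\mu_{\max}(E^*)\leq0$.

If this inequality is strict, put $\cU=0$. Otherwise let $\cU$ be the maximal destabilising subsheaf of $E^*$. The image of $E\to\cU^*$ has pseudo-effective determinant of degree zero, which is therefore numerically trivial. So $\rk\cU\leq r_0(E)$.

All Harder--Narasimhan slopes of $E^*/\cU$ are negative. Outside codimension two, $\Sym^kE^*/\Sym^k\cU$ is filtered by the sheaves
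\[
\Sym^{k-i}\cU\otimes\Sym^i(E^*/\cU),\qquad 1\leq i\leq k .
\]
Their slopes are all negative, since tensor products of semistable sheaves are semistable. They thus receive no nonzero map from $P^{-1}$.
\end{proof}

\section{A criterion for a fibration to be of general type}

\subsection{Vertical divisors}

The next lemma is known. It follows from \cite[Chapter III, \S5]{Na}, and a dual form, in terms of liftings of movable classes, is \cite[Proposition 3.6]{Ca16}. We include a short proof.

\begin{lemma}\label{vertical}
Let $f:Y\to B$ be a surjective morphism of manifolds with connected fibres, and $M$ a $\bQ$-divisor on $B$. Let $R$ be a $\bQ$-divisor on $Y$, no component of which dominates $B$. Assume that every prime divisor of $B$ is dominated by a prime divisor of $Y$ which is not a component of $R$. If $f^*M+R$ is pseudo-effective, then so is $M$.
\end{lemma}

\begin{proof}
There is an ample line bundle $\cA$ on $Y$ such that, for every sufficiently divisible $k>0$, some nonzero rational section $s_k$ of $\cA$ satisfies
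\[
\operatorname{div}(s_k)+kf^*M+kR\geq0
\]
(see \cite[V.1.4]{Na}). Let $e_1,\dots,e_n$ be a basis over $\bC(B)$ of the sections of $\cA$ on the generic fibre. Write $s_k=\sum_ih_{k,i}e_i$ with $h_{k,i}\in\bC(B)$. We claim that, for each prime divisor $E\subset B$,
\begin{equation}\label{bound}
\ord_E(h_{k,i})+k\ord_E(M)\geq-c_E,
\end{equation}
where $c_E$ is independent of $k$, and vanishes for all but finitely many $E$.

For all but finitely many $E$, no component of $R$ dominates $E$ and the $e_i$ are a basis of $f_*\cA$ at the generic point of $E$. Then \eqref{bound} holds with $c_E=0$.

For any other $E$, choose a prime divisor $F$ which dominates $E$ and is not a component of $R$. Near a general point of $F$ there are analytic coordinates $(x,x')$, with $x=(x_1,\dots,x_b)$, in which
\[
f(x,x')=(x_1^t,x_2,\dots,x_b).
\]
Trivialise $\cA$ there. The $e_i$ are linearly independent on a general fibre of $f$, hence on any nonempty open subset of it. We can thus choose $x'_1,\dots,x'_n$ such that the matrix $\big(e_i(x,x'_l)\big)_{i,l}$ of meromorphic functions of $x$ is invertible. The functions $x_1^{tk\ord_E(M)}s_k(x,x'_l)$ are holomorphic. Cramer's rule now gives \eqref{bound}.

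Some $h_{k,i}$ is nonzero, so $kM+\sum_Ec_EE$ is linearly equivalent to an effective divisor. Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Tensors coming from the base}

The following criterion is a numerical variant of an argument used for families of canonically polarised manifolds by Jabbusch and Kebekus \cite{JK} and by Taji \cite{Ta}.

\begin{proposition}\label{criterion}
Let $\varphi:A\dashrightarrow B$ be a fibration with $\dim B>0$, and let $u:A'\to A$, $f:A'\to B$ be a neat model. Let $\cM$ be a line bundle on $A$. Assume that:
\begin{enumerate}
\item[{\rm 1.}] For some $m>0$ there is a nonzero map $\cM\to(\Omega^1_A)^{\otimes m}$ whose image lies generically in $\varphi^*(\Omega^1_B)^{\otimes m}$.
\item[{\rm 2.}] $u^*\cM-f^*H$ is pseudo-effective for some big $\bQ$-divisor $H$ on $B$.
\end{enumerate}
Then $\varphi$ is of general type.
\end{proposition}

\begin{proof}
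Where $f$ is smooth, $f^*(\Omega^1_B)^{\otimes m}$ is a subbundle of $(\Omega^1_{A'})^{\otimes m}$, so $u^*\cM$ maps into it. On a very general fibre of $f$, the line bundle $u^*\cM$ therefore has a nonzero map to a trivial bundle. It is also pseudo-effective there, by 2. Hence it is trivial on that fibre, and $f_*u^*\cM$ has rank one.

A nonzero rational section of $f_*u^*\cM$ gives a rational section of $u^*\cM$ whose divisor $D$ is vertical. By the projection formula, its image in $(\Omega^1_{A'})^{\otimes m}$ is $f^*\sigma$ for some nonzero rational tensor $\sigma$ on $B$.

For each prime divisor $E\subset B$, choose a component $F_E$ of $f^*E$ which dominates $E$ and has multiplicity $t_E$. Put
\[
a_E:=\frac{\ord_{F_E}(D)}{t_E},\qquad M:=\sum_Ea_EE,\qquad R:=D-f^*M .
\]
The divisor $R$ is vertical and has no $F_E$ as a component. By 2, $f^*(M-H)+R$ is pseudo-effective. Lemma \ref{vertical} shows that $M-H$ is pseudo-effective. Thus $M$ is big.

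At a general point of $F_E$, write $f$ as $z_1=x_1^{t_E}$ and $z_i=x_i$ for $2\leq i\leq b$. The frame \eqref{frame} pulls back to $t_Edx_1,dx_2,\dots,dx_b$, which is part of a frame of $\Omega^1_{A'}$. The tensor $f^*\sigma$ has order at least $\ord_{F_E}(D)=t_Ea_E$ along $F_E$. The coefficients of $\sigma$ in the frame \eqref{frame} therefore have order at least $a_E$ in $z_1$.

Choose $k>0$ such that $kM$ is integral. Then $\sigma^{\otimes k}$ defines a nonzero map
\[
\pi^*\cO_B(kM)\longrightarrow(\pi^*\Omega^1(B,\Delta))^{\otimes km}.
\]
Indeed, we have just seen that it is regular in codimension one, and both sides are locally free. By Theorem \ref{CP}, $K_B+\Delta$ is big.
\end{proof}

\section{Specialisation to the normal bundle}

Let $A\subsetneq X$ be a submanifold. We also write $N$ for the total space of its normal bundle, and $\rho:N\to A$ for the projection.

\subsection{Initial forms}

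Choose local coordinates $(x,y)$ on $X$ with $A=\{y=0\}$, and put $\delta_\lambda(x,y)=(x,\lambda y)$. Let $\eta\neq0$ be a rational differential form, of any degree, with values in a line bundle $L$. In a local trivialisation of $L$ we have
\[
\delta_\lambda^*\eta=\lambda^w\big(\overline\eta+O(\lambda)\big),\qquad\overline\eta\neq0 .
\]
The \emph{initial form} $\overline\eta$ is a rational form on $N$ with values in $\rho^*(L|_A)$, homogeneous of weight $w$. It does not depend on the choices made. In fact $(x,y,\lambda)$ are local coordinates on the deformation of $X$ to the normal cone of $A$, and $\overline\eta$ is the leading coefficient of the induced relative form.

The following properties are immediate from the definition.
\begin{enumerate}
\item[(a)] If $\eta$ is regular, so is $\overline\eta$. In particular, a nonzero section of $L$ gives a nonzero section of $\Sym^wN^*\otimes L|_A$.
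\item[(b)] If $\eta\wedge\eta'=0$, then $\overline\eta\wedge\overline{\eta'}=0$.
\item[(c)] If $h$ is a rational function and $\overline h$ is not constant, then $\overline{dh}=d\overline h$.
\end{enumerate}

\subsection{The initial form of the core}

\begin{proposition}\label{initial}
Assume $p:=c(X)>0$, and let $L$ be as in Theorem \ref{core}. Let $\omega\in H^0(X,\Omega^p_X\otimes L^{-1})$ be the inclusion of $L$. Then there are $m>0$ and $s_0,\dots,s_p\in H^0(X,L^m)$ such that:
\begin{enumerate}
\item[{\rm 1.}] The map $\Phi:=[\overline s_0:\dots:\overline s_p]:N\dashrightarrow\bP^p$ is dominant.
\item[{\rm 2.}] At a general point of $N$, the form $\overline\omega$ spans $\Phi^*\Omega^p_{\bP^p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The weight of the initial form of a rational function is the divisorial valuation $v=\ord_A$ of $\bC(X)$. Its residue field is the field of rational functions of weight zero on $N$, of transcendence degree $\dim X-1$. Put $K=\bC(C(X))$. By Abhyankar's inequality for the extension $\bC(X)/K$ (see \cite[VI.10.3]{Bou}), the rational rank of $v|_K$ and the transcendence degree of its residue field add up to at least $p$.

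If $v|_K$ is trivial, let $h_1,\dots,h_p\in K$ have algebraically independent residues. Otherwise, let $h_1,\dots,h_{p-1}\in K$ be units with algebraically independent residues, and let $h_p\in K$ have nonzero value. A homogeneous function of nonzero weight is transcendental over the functions of weight zero. In both cases, $\overline h_1,\dots,\overline h_p$ are thus algebraically independent. Writing $h_i=s_i/s_0$ gives 1.

Generically, $\omega$ is a multiple of a form of top degree on $C(X)$. Hence $dh_i\wedge\omega=0$. By (b) and (c), $d\overline h_i\wedge\overline\omega=0$ for all $i$. The $d\overline h_i$ are independent at a general point, so $\overline\omega$ is a multiple of $d\overline h_1\wedge\dots\wedge d\overline h_p$ there.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $A\neq X$ and $p=c(X)>0$. We keep the notation of Proposition \ref{initial}, and put $L_A:=L|_A$. For divisor classes, $P\leq Q$ will mean that $Q-P$ is pseudo-effective.

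For $a\in A$ general, let $W_a\subset\bP^p$ be the closure of $\Phi(N_a)$. It is irreducible. Put
\[
j:=\dim W_a,\qquad q:=p-j .
\]
We shall prove that $q\leq c(A)$ and $j\leq r_0(N|_G)$.

\subsection{The fibration defined by the $W_a$}

Choose $k$ so large that the general $W_a$ is cut out by equations of degree $k$. Substituting the $\overline s_i$ in forms of degree $k$ gives a map
\[
H^0(\bP^p,\cO(k))\otimes\cO_A\longrightarrow\cS^*\otimes L_A^{km},
\]
where $\cS$ is a finite direct sum of symmetric powers of $N$. Its kernel at a general point $a$ consists of the forms which vanish on $W_a$. Let $\cE$ be its image, and $e>0$ the rank of $\cE$.

The sheaf $\cE$ defines a rational map from $A$ to a Grassmannian. Two general points $a,a'$ have the same image exactly when $W_a=W_{a'}$. Let $\varphi:A\dashrightarrow B$ be the Stein factorisation of this map. Take a neat model $(u,f)$ of $\varphi$ for which the map from $B$ to the Grassmannian is a morphism.

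This last map is generically finite onto its image, so the pull-back $H$ of the Pl\"ucker class is big on $B$. The Pl\"ucker coordinates are sections of $\det\cE$. Therefore
\begin{equation}\label{one}
f^*H\leq u^*\det\cE .
\end{equation}
The inclusion $\cE\subset\cS^*\otimes L_A^{km}$ gives a nonzero map
\[
\wedge^e\cS\longrightarrow L_A^{ekm}\otimes(\det\cE)^{-1}.
\]
By Lemma \ref{psef},
\begin{equation}\label{two}
\det\cE\leq ekm\,L_A .
\end{equation}

\subsection{The horizontal part of $\overline\omega$}

\begin{lemma}\label{horizontal}
There are an almost nef bundle $\cV$ on $A$ and a nonzero map
\[
\theta:L_A\otimes\cV\longrightarrow\Omega^q_A
\]
whose image lies generically in $\varphi^*\Omega^q_B$. In particular $q\leq\dim B$.
\end{lemma}

\begin{proof}
Let $z\in N$ be general and $a=\rho(z)$. Choose a basis $\xi_1,\dots,\xi_p$ of the cotangent space of $\bP^p$ at $\Phi(z)$ such that $\xi_1,\dots,\xi_q$ are conormal to $W_a$.

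Let $A_a$ be the fibre of $\varphi$ through $a$. Then $\Phi$ sends $\rho^{-1}(A_a)$ into $W_a$. For $i\leq q$, the covector $\Phi^*\xi_i$ thus vanishes on the tangent space of $\rho^{-1}(A_a)$. This means that it belongs to $\rho^*\varphi^*\Omega^1_B$. These $q$ covectors are independent, since $\Phi$ is a submersion at $z$. The other $j$ covectors $\Phi^*\xi_i$ remain independent on $N_a$, since $N_a\dashrightarrow W_a$ is a submersion at $z$.

By Proposition \ref{initial}, $\overline\omega(z)$ is a nonzero multiple of $\Phi^*(\xi_1\wedge\dots\wedge\xi_p)$. So $\overline\omega$ takes its values in the subbundle $\rho^*\Omega^q_A\wedge\Omega^j_N$ of $\Omega^p_N$, twisted by $\rho^*L_A^{-1}$. This holds generically, hence everywhere. Its image in the quotient
\[
\rho^*\big(\Omega^q_A\otimes\wedge^jN^*\otimes L_A^{-1}\big)
\]
is nonzero, and the first factor of this image lies generically in $\varphi^*\Omega^q_B$.

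This image is regular and homogeneous. It is therefore a section of
\[
\Omega^q_A\otimes\wedge^jN^*\otimes\Sym^\ell N^*\otimes L_A^{-1}
\]
on $A$, for some $\ell\geq0$. We take $\cV=\wedge^jN\otimes\Sym^\ell N$.
\end{proof}

\begin{lemma}\label{factor}
The map $\varphi$ factors through the core of $A$. Hence $q\leq c(A)$.
\end{lemma}

\begin{proof}
We may assume $\dim B>0$. Then $W_a$ varies with $a$, so $W_a\neq\bP^p$ and $q>0$.

Let $\cJ$ be the image of $\theta$, and $d$ its rank. There is a nonzero map $\wedge^d\cV\to\det\cJ\otimes L_A^{-d}$, so $dL_A\leq\det\cJ$ by Lemma \ref{psef}. Together with \eqref{one} and \eqref{two}, this gives
\[
\frac{d}{ekm}\,f^*H\leq u^*\det\cJ .
\]
We also have a nonzero map
\[
\det\cJ\longrightarrow\wedge^d\Omega^q_A\subset(\Omega^1_A)^{\otimes qd},
\]
with image generically in $\varphi^*(\Omega^1_B)^{\otimes qd}$. Proposition \ref{criterion}, applied to $\cM=\det\cJ$, shows that $\varphi$ is of general type. By Theorem \ref{core}, it factors through $\gamma_A$. Thus $q\leq\dim B\leq c(A)$.
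\end{proof}

\subsection{Restriction to a fibre of the core}

\begin{lemma}\label{trivial}
The line bundle $L|_G$ is numerically trivial.
\end{lemma}

\begin{proof}
As $G$ is very general, $N|_G$ and $\cV|_G$ are almost nef, and neither $\overline s_0$ nor $\theta$ vanishes identically on $G$.

The section $\overline s_0$ gives a nonzero map from a symmetric power of $N|_G$ to $L^m|_G$. So $L|_G$ is pseudo-effective.

Near $G$, the core $\gamma_A$ is a holomorphic submersion. Thus $\gamma_A^*\Omega^q_{C(A)}$ is a subbundle of $\Omega^q_A$ there, and it is trivial on $G$. By Lemmas \ref{horizontal} and \ref{factor}, it contains the image of $\theta$. A suitable component of $\theta$ is then a nonzero map $\cV|_G\to L^{-1}|_G$. So $L^{-1}|_G$ is pseudo-effective as well.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\cU\subset N^*|_G$ be the subsheaf given by Lemma \ref{flat}. By Lemma \ref{trivial}, each $\overline s_i|_G$ lies generically in $\Sym^\bullet\cU\otimes L^m|_G$. For $a\in G$ general, $\Phi|_{N_a}$ therefore factors through the linear projection $N_a\to\cU_a^*$. Since $G$ is very general, such a point $a$ is general in $A$. Hence
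\[
j\leq\rk\cU\leq r_0(N|_G).
\]
With Lemma \ref{factor}, we get $c(X)=q+j\leq c(A)+r_0(N|_G)$. This is assertion 1.

For assertion 2, embed $C(X)$ in a projective space. Let $P$ be the line bundle on $X$ carrying the linear system without fixed part which defines $\gamma_X$. The homogeneous coordinates of $\gamma_X$ can be taken to be sections of some power $L^n$. So $L^n\otimes P^{-1}$ has a nonzero section. Its initial form does not vanish identically on $G$, and Lemmas \ref{psef} and \ref{trivial} show that $P^{-1}|_G$ is pseudo-effective. This last property depends only on the numerical class of $P$. There are countably many such classes, so one very general $G$ works for all models of $C(X)$.

If $\gamma_X$ is defined at a point of $G$, some member of the linear system gives a nonzero section of $P|_G$. Its divisor is effective, and the opposite of this divisor is pseudo-effective. The divisor is thus zero. So the linear system has no base point on $G$, and $P|_G$ is trivial. This proves assertion 2.
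\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cspecial}]
Here $G=A$ and $c(A)=0$, so it suffices to show that $r_0(N)=0$. Suppose that $Q$ is a torsion-free quotient of $N$, of rank $k>0$, with $\det Q\equiv0$. We get a nonzero section of the dual of the nef bundle $\wedge^kN\otimes(\det Q)^{-1}$. Such a section vanishes nowhere, by \cite[Proposition 1.16]{DPS94}. On every curve, $\wedge^kN$ then has a quotient of degree zero. This is impossible on a curve where $N$ is ample.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cample} and \ref{cadd}]
If $A$ is not of general type, then $\dim G>0$. If moreover $N$ is ample, then $r_0(N|_G)=0$. In every case, $r_0(N|_G)\leq\rk N=\codim_XA$.
\end{proof}

\section{Examples and questions}

\begin{example}\label{sharp}
Let $Y$ be a special manifold of positive dimension, and $E$ an ample bundle on $Y$. Let $Y'$ be the projective completion of the total space of $E$, with $Y\subset Y'$ as zero section. Let $V_1$ and $V_2$ be manifolds of general type, and $v\in V_2$. Put
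\[
X=V_1\times V_2\times Y',\qquad A=V_1\times\{v\}\times Y .
\]
Then $c(X)=\dim V_1+\dim V_2$ and $c(A)=\dim V_1$. Moreover $G\cong Y$ and $N|_G=\cO^{\oplus\dim V_2}\oplus E$, so that $r_0(N|_G)=\dim V_2$. Equality thus holds in Theorem \ref{main}, and the two terms on the right can be prescribed independently.
\end{example}

\begin{example}
The hypothesis on $N$ cannot be dropped. Blow up a point in a manifold of general type of dimension $n\geq2$. The exceptional divisor $A$ has $c(A)+\codim A=1$, whereas $c(X)=n$.

There is no inequality in the other direction: a smooth hypersurface of large degree in projective space is of general type and has ample normal bundle.
\end{example}

\begin{question}
Does Theorem \ref{main} hold for compact K\"ahler manifolds? We used projectivity in Lemmas \ref{psef}, \ref{flat} and \ref{vertical}, and through Theorem \ref{CP}.
\end{question}

\begin{question}
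Campana's conjectures relate specialness to the potential density of rational points. Suppose that $A\subset X$ is defined over a number field, that $A$ has positive dimension and ample normal bundle, and that rational points are potentially dense on $A$. Are they potentially dense on $X$? For $A=\bP^1$, this is the problem of potential density for rationally connected manifolds.
\end{question}

\begin{thebibliography}{BDPP}

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Alg\`ebre commutative}, Chapitre VI, Hermann, 1964.

\bibitem[Ca04]{Ca04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630; correction, ibid. 73 (2023), 1903--1908.

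\bibitem[Ca16]{Ca16} F. Campana, \emph{Orbifold slope rational-connectedness}, arXiv:1607.07829.

\bibitem[CP]{CP} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001), 689--741.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{Positivity and excess intersection}, in: Enumerative geometry and classical algebraic geometry, Progr. Math. 24, Birkh\"auser, 1982, 97--105.

\bibitem[JK]{JK} K. Jabbusch, S. Kebekus, \emph{Families over special base manifolds and a conjecture of Campana}, Math. Z. 269 (2011), 847--878.

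\bibitem[Na]{Na} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[O1]{O1} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026.

\bibitem[O2]{O2} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity}, preprint, September 2026.

\bibitem[Ot]{Ot} J. C. Ottem, \emph{On subvarieties with ample normal bundle}, J. Eur. Math. Soc. 18 (2016); arXiv:1309.2263.

\bibitem[Pe]{Pe} T. Peternell, \emph{Kodaira dimension of subvarieties II}, Internat. J. Math. 17 (2006); arXiv:math/0504266.

\bibitem[PSS]{PSS} T. Peternell, M. Schneider, A. J. Sommese, \emph{Kodaira dimension of subvarieties}, Internat. J. Math. 10 (1999); arXiv:math/9804034.

\bibitem[Ta]{Ta} B. Taji, \emph{The isotriviality of smooth families of canonically polarized manifolds over a special quasi-projective base}, Compos. Math. 152 (2016), 1421--1434.

\end{thebibliography}

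\end{document}
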